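\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\N{\mathcal N}
\def\G{\mathsf G}
\def\pt{\partial_t}
\def\hb{\widehat\beta}

\title{Bounded solutions and loss of separation for a doubly nonlinear Cahn--Hilliard system without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a three-dimensional Cahn--Hilliard system in which a maximal monotone graph acts on the time derivative of the concentration. Bonetti, Colli, Scarpa and Tomassetti obtained bounded solutions in the presence of a linear viscosity. We remove that viscosity, for an arbitrary graph, when the potential is defined on the whole line, with any growth, or when its derivative blows up at least like the power $-1/3$ of the distance from the pure phases. Next, we prove existence without viscosity with no growth condition on either nonlinearity. Finally, we show that separation from the pure phases cannot hold in this generality: for a suitable singular potential and bounded source, the solution of the classical Cahn--Hilliard equation reaches a pure phase in finite time.
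\end{abstract}

\section{Introduction}

This paper concerns the case $\eps=0$, and the limit $\eps\searrow0$, of the system
\begin{align}
\pt u-\Delta\mu=0\quad&\text{in }Q:=\Omega\times(0,T),\label{e1}\\
\mu=\eps\pt u+\xi-\delta\Delta u+\psi'(u)+g,\quad \xi\in\beta(\pt u)\quad&\text{in }Q,\label{e2}\\
\partial_{\bf n}u=0,\quad\mu=0\quad&\text{on }\partial\Omega\times(0,T),\label{e3}\\
u(0)=u_0\quad&\text{in }\Omega.\label{e4}
\end{align}
Here $\Omega\subset\R^3$ is smooth and bounded, $\delta>0$ is fixed, $u$ is a concentration and $\mu$ is its chemical potential. The potential $\psi$ is defined on an interval $(a,b)$, whose finite endpoints are the pure phases. The maximal monotone graph $\beta$ describes a nonlinear dissipation, for instance dry friction. Such systems originate in Gurtin's theory \cite{Gu} and were analysed in \cite{MS,B1,Sc,B2}.

The closest work is \cite{B2}. Its first main result, \cite[Thm.~2.2]{B2}, provides for $\eps>0$ and arbitrary $\beta,\psi$ a unique solution that is \emph{separated}, that is, takes values in a compact subset of $(a,b)$. The proof needs $\mu\in L^\infty(Q)$, which comes from the viscosity. For $\eps=0$, existence is proved in \cite[Thm.~2.4]{B2} if either $\beta$ grows at most linearly, or $(a,b)=\R$ and $|\psi''(r)|\le M(1+|r|^5)$. A similar alternative appears in \cite{Sc}.

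Separation is delicate even for $\beta=0$. For the classical equation it is known for the logarithmic potential in two dimensions, and for sufficiently strong power singularities in three \cite{MZ,LP,GP}. In three dimensions it also holds for nonlocal and relaxed models \cite{Po,CGM,CG}. To our knowledge the local logarithmic case is open in three dimensions, and no singular potential was known for which a separated solution later reaches a pure phase.

Our first result extends \cite[Thm.~2.2]{B2} to $\eps=0$, with bounds uniform in $\eps$, under a condition on $\psi$ alone. It rests on an energy estimate for the running maximum of $u$, which does not see $\beta$. Our second result gives existence for $\eps=0$ for every $\beta$ and $\psi$.

One would then like \cite[Thm.~2.2]{B2} to hold at $\eps=0$ for every $\psi$. Our third result disproves this, already for $\beta=0$. The construction uses the failure of the maximum principle for $\pt+\Delta^2$ on shrinking sets. A related linear phenomenon, the irregularity of the vertex of certain backward parabolas, was studied by Galaktionov \cite{Ga}.

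The results are stated in Section~\ref{s2}. The two positive ones are proved in Section~\ref{s3}, and the counterexample is built in Section~\ref{s4}.

\section{Assumptions and main results}\label{s2}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $V_0=H^1_0(\Omega)$, $W_{\bf n}=\{v\in H^2(\Omega):\partial_{\bf n}v=0\}$ and $Q_t=\Omega\times(0,t)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. As in \cite[Thm.~2.2]{B2}, let $-\infty\le a<b\le+\infty$, $K>0$, and
\begin{gather}
\psi\in C^2(a,b),\quad\psi\ge0,\quad\psi''>-K,\quad\psi'(a+)=-\infty,\quad\psi'(b-)=+\infty,\label{h1}\\
\beta=\partial\hb,\quad\hb:\R\to[0,+\infty]\text{ convex and l.s.c.},\quad\hb(0)=0,\label{h2}\\
u_0\in W_{\bf n},\quad a<a_0\le u_0\le b_0<b,\quad g\in H^1(0,T;H)\cap L^\infty(Q).\label{h3}
\end{gather}
That theorem states that, for $\eps>0$, problem \eqref{e1}--\eqref{e4} has a unique separated solution $(u_\eps,\mu_\eps,\xi_\eps)$ with
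\begin{gather*}
u_\eps\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W_{\bf n}),\\
\mu_\eps\in L^\infty(0,T;V_0\cap H^2(\Omega))\cap L^2(0,T;H^3(\Omega)),\qquad\xi_\eps\in L^\infty(0,T;H).
\end{gather*}
To let $\eps$ vanish we also assume, with $\hb^*$ the conjugate of $\hb$, that
\begin{equation}\label{h4}
z_0:=-\delta\Delta u_0+\psi'(u_0)+g(0)=\mu_0-\xi_0,\qquad\mu_0\in V_0,\quad\hb^*(\xi_0)\in L^1(\Omega).
\end{equation}
The compatibility condition of \cite[Thm.~2.4]{B2} is the case $\mu_0=0$. Solutions with $\eps=0$ will satisfy
\begin{equation}\label{reg}
u\in H^1(0,T;V)\cap L^\infty(Q),\qquad\mu\in L^\infty(0,T;V_0)\cap L^2(0,T;H^3(\Omega)).
\end{equation}

\begin{thm}\label{T1}
Assume \eqref{h1}--\eqref{h4} and one of the following conditions.
\begin{itemize}
\item[\rm(i)] At each finite endpoint $e$ of $(a,b)$, if there is any, the function $|\psi'(r)|^8|r-e|^{5/3}$ is not integrable near $e$.
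\item[\rm(ii)] There are $c,C>0$ and $q>3/2$ such that $\hb^*(s)\ge c|r|^q-C$ whenever $s\in\beta(r)$.
\end{itemize}
Then all the $u_\eps$, $0<\eps\le1$, take values in one compact subset of $(a,b)$. For $\eps=0$ there is a separated solution satisfying \eqref{reg}, $u\in L^\infty(0,T;W_{\bf n})$ and $\xi\in L^\infty(0,T;H)$. If $\psi''$ is locally Lipschitz, it is the only such solution, and
\begin{equation}\label{rate}
\|u_\eps-u\|_{L^\infty(0,T;V)}+\|\mu_\eps-\mu\|_{L^2(0,T;V_0)}\le C\eps^{3/4}.
\end{equation}
\end{thm}

Condition (i) leaves $\beta$ arbitrary. It holds whenever $(a,b)=\R$, and whenever $|\psi'(r)|\ge c|r-e|^{-1/3}$ near the finite endpoints. Condition (ii) leaves $\psi$ arbitrary. It holds if $D(\beta)$ is bounded, or if $\beta(r)=|r|^{\theta-1}r$ with $\theta>1/2$.

\begin{thm}\label{T2}
Assume only \eqref{h1}--\eqref{h4}. Along a sequence $\eps\searrow0$, the triplet $(u_\eps,\mu_\eps,\xi_\eps)$ converges weakly in $H^1(0,T;V)\times L^2(0,T;V_0)\times L^1(Q)$ to a solution of \eqref{e1}--\eqref{e4} with $\eps=0$. This solution satisfies \eqref{reg}, $a<u<b$ a.e., and
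\[
\xi,\ \psi'(u),\ \Delta u\in L^\infty(0,T;L^1(\Omega)).
\]
The equations and the inclusion hold a.e.\ in $Q$. The Neumann condition holds weakly, with test functions in $V\cap L^\infty(\Omega)$.
\end{thm}

\begin{thm}\label{T3}
Let $\Omega$ be the unit ball, $T>0$, $\delta=1$, $\beta=0$ and $u_0=0$. There are a convex $\psi\in C^\infty(-1,1)$ satisfying \eqref{h1}, with $\psi'(0)=0$, and $g\in H^1(0,T;H)\cap L^\infty(Q)$, with $g(0)=0$, such that the unique solution with $\eps=0$ is continuous on $\overline Q$ and
\[
\max_{\overline Q}u=1.
\]
In particular $\psi'(u)\notin L^\infty(Q)$, and $\max_{\overline Q}u_\eps\to1$ as $\eps\searrow0$.
\end{thm}

\begin{rmk}
The derivative $\psi'$ in Theorem~\ref{T3} is a very slowly growing staircase, and $g\ne0$. We do not decide separation for the logarithmic potential, nor claim that the exponent $1/3$ is optimal. Uniqueness in Theorem~\ref{T2} also remains open for general $\beta$.
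\end{rmk}

\section{Proof of Theorems~\ref{T1}--\ref{T2}}\label{s3}

We drop the index $\eps\in(0,1]$ and set $w=\pt u$. Constants do not depend on $\eps$.

\subsection{First estimate}
The computation in \cite[\S4.2]{B2}, which uses no growth condition, gives
\[
\frac12\|\nabla\mu(t)\|_2^2+\frac\eps2\|w(t)\|_2^2+\int_\Omega\hb^*(\xi(t))+\delta\int_{Q_t}|\nabla w|^2\le I_\eps+\int_{Q_t}\bigl(Kw^2-w\,\pt g\bigr).
\]
Here $I_\eps$ is the sum of the first three terms at the triplet $(\mu',w',\xi')$ that solves $w'=\Delta\mu'$, $\mu'=\eps w'+\xi'+z_0$, $\xi'\in\beta(w')$. By \eqref{h4},
\[
\|\nabla\mu'\|_2^2+\eps\|w'\|_2^2+\int_\Omega\bigl(\hb(w')+\hb^*(\xi')\bigr)=\int_\Omega(\nabla\mu_0\cdot\nabla\mu'+\xi_0w'),
\]
so $I_\eps\le C$ by Young's inequality. We also have the compactness inequality \cite[Lem.~2.1]{B2}
\begin{equation}\label{ehr}
\|v\|_2^2\le\sigma\|\nabla v\|_2^2+C_\sigma\|v\|_{V_0^*}^2\qquad(v\in V,\ \sigma>0).
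\end{equation}
Since $w=\Delta\mu$, Gronwall's lemma and elliptic regularity yield
\begin{equation}\label{est1}
\|\mu\|_{L^\infty(0,T;V_0)\cap L^2(0,T;H^3)}+\|w\|_{L^2(0,T;V)}+\eps^{1/2}\|w\|_{L^\infty(0,T;H)}+\|\hb^*(\xi)\|_{L^\infty(0,T;L^1)}\le C.
\end{equation}
Agmon's inequality gives $\|\mu^9\|_{6/5}\le\|\mu\|_6^5\|\mu\|_\infty^4\le C\|\mu\|_V^8\|\mu\|_{H^3}$. Hence
\begin{equation}\label{nine}
\|\mu^9\|_{L^2(0,T;L^{6/5})}\le C,\qquad\int_Q|\mu|^9|w|\le C.
\end{equation}

\subsection{Second estimate}
Put $u^*(x)=\max_tu(x,t)$ and $k(l)=\inf_{[l,b)}\psi'-\|g\|_{L^\infty(Q)}$. Fix $l_0\in[b_0,b)$ with $k(l_0)\ge2$.

\begin{lem}\label{run}
For $l\in[l_0,b)$, the function $v_l=(u^*-l)_+$ satisfies
\begin{equation}\label{two}
\|v_l\|_6^2\le C\int_Q\bigl(\mu-k(l)/2\bigr)_+|w|,\qquad\|v_l\|_6^2\le C\|v_l\|_1^{8/9}.
\end{equation}
\end{lem}

\begin{proof}
Let $Y\in W^{1,\infty}(0,T;V)$ solve $\pt Y=e:=n(u-l-Y)_+$ with $Y(0)=0$. Since $\pt e\le n(w_+-e)$ and $e(0)=0$,
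\[
0\le e\le e_n:=\int_0^tn\,{\rm e}^{-n(t-s)}w_+(s)\,ds,\qquad e_n\to w_+\quad\text{in }L^2(0,T;L^6(\Omega)).
\]
Moreover $Y\le v_l$ and $u-l-Y\le e_n/n\le n^{-1/2}\|w(x,\cdot)\|_{L^2(0,T)}$. Thus $Y(T)\to v_l$ in $H$.

Test \eqref{e2} by $e$. Where $e>0$ we have $\psi'(u)+g\ge k(l)$, and everywhere $\nabla u\cdot\nabla e\ge\nabla Y\cdot\nabla e$. Since $\eps w+\xi\ge0$ where $w>0$,
\[
-\int_Q(\eps w+\xi)e\le\int_Q(\eps w+\xi)_-e_n\to0\qquad(n\to\infty).
\]
Therefore
\[
\frac\delta2\|\nabla Y(T)\|_2^2+\frac{k(l)}2\|Y(T)\|_1\le\int_Q\bigl(\mu-k(l)/2\bigr)_+e+o(1).
\]
As $\|Y(T)\|_1\le\|w\|_{L^1(Q)}\le C$, the left side controls $\|Y(T)\|_6^2$. The first inequality follows from $e\le e_n$. For the second, bound the integral by $(\int_Q|\mu|^9e_n)^{1/9}\|Y(T)\|_1^{8/9}$ and use \eqref{nine}.
\end{proof}

Let $A_l=|\{u^*>l\}|$ and $M=\sup_Qu$. The second inequality in \eqref{two} and H\"older's inequality give $\|v_l\|_6\le CA_l^{2/3}$. Hence $(l'-l)^6A_{l'}\le CA_l^4$ for $l'>l$. By Stampacchia's iteration \cite[Lem.~4.1]{St},
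\[
M-l\le CA_l^{1/2}\qquad(l_0\le l<b).
\]
So $M\le C$ in all cases, which settles $b=+\infty$.

Let $b<+\infty$ and $l_0\le l<M$. The last bound at level $(l+M)/2$ gives $\|v_l\|_6^2\ge c(M-l)^{8/3}$. Insert this into the first inequality in \eqref{two} and integrate over $(l_0,M)$ against the measure $d(k^8)$. Since $\int(\mu-k/2)_+\,d(k^8)\le C|\mu|^9$, estimate \eqref{nine} and an integration by parts give
\[
\int_{l_0}^Mk(l)^8(M-l)^{5/3}\,dl\le C.
\]
Now $k(l)\ge\psi'(l)-C$. Under (i), monotone convergence shows that $M$ stays away from $b$.

Under (ii), $w$ is bounded in $L^\infty(0,T;L^q)$, so $\mu$ is bounded in $L^\infty(Q)$. The first inequality in \eqref{two} then gives $v_l=0$ for a fixed $l<b$. Lower bounds follow by changing signs. This proves the first assertion of Theorem~\ref{T1}.

\subsection{Third estimate}
Set $z=-\delta\Delta u+\psi'(u)+g=\mu-\eps w-\xi$.

\begin{lem}\label{zlem}
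If the $u_\eps$ are uniformly separated, then $z$ is bounded in $L^\infty(0,T;H)$. If $D(\beta)$ is bounded below, or above, the same holds for $z_+$, respectively $z_-$.
\end{lem}

\begin{proof}
We may replace $\beta$ by its Yosida approximation $\beta_\lambda$, and then let $\lambda\searrow0$ with $\eps$ fixed as in \cite[\S3.1]{B2}. In this limit $u$ converges uniformly. The conjugate of $\hb_\lambda$ is $\hb^*(s)+\lambda s^2/2$, so \eqref{est1} is uniform in $\lambda\le1$ and also bounds $\lambda\xi$ in $L^\infty(0,T;H)$.

Now $z\in L^2(0,T;V)$ and $\pt z=-\delta\Delta w+\psi''(u)w+\pt g$ in $V^*$. Since $\nabla w\cdot\nabla(\eps w+\xi)\ge0$, for every $\Lambda\ge0$,
\[
\frac12\frac d{dt}\|(z-\Lambda)_+\|_2^2\le\delta\int_\Omega|\nabla w||\nabla\mu|+\int_\Omega\bigl(\psi''(u)w+\pt g\bigr)(z-\Lambda)_+.
\]
If $\psi''(u)$ is bounded, take $\Lambda=0$ and use \eqref{est1}. If $D(\beta)$ is bounded below, then $-\Delta\mu\le C-\lambda\xi$, so $\mu\le\Lambda$ for a fixed $\Lambda$. On $\{z>\Lambda\}$ we then have $w\le0$, hence $\psi''(u)w\le K|w|$, and we conclude in the same way. The argument for $z_-$ is symmetric.
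\end{proof}

If $D(\beta)$ is unbounded below, then $\hb^*$ is superlinear at $-\infty$. By \eqref{est1}, $\xi_-(t)$ and thus $z_+(t)$ are equi-integrable, uniformly in $t$ and $\eps$. Otherwise Lemma~\ref{zlem} gives the same conclusion for $z_+$. By symmetry, $z$ and $\xi$ are equi-integrable for every $\beta$.

Put $\gamma(r)=\psi'(r)+Kr$. Testing the definition of $z$ by monotone functions of $\gamma(u)$, as in \cite{BS}, gives
\[
\int_\Omega(|\gamma(u)|-\Lambda)_+\le\int_\Omega(|z-g+Ku|-\Lambda)_+\qquad(\Lambda\ge0).
\]
Hence $\psi'(u)$ and $\Delta u$ are equi-integrable as well.

\subsection{Passage to the limit}
Along a sequence, the weak convergences of Theorem~\ref{T2} hold, and $u_\eps\to u$ in $C([0,T];H)$ and a.e. Fatou's lemma gives $a<u<b$ a.e., and Vitali's theorem gives $\psi'(u_\eps)\to\psi'(u)$ in $L^1(Q)$. The equations pass to the limit. It remains to identify $\xi$.

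Let $\mathcal F(u)=\int_\Omega(\frac\delta2|\nabla u|^2+\psi(u))$, with $\psi$ extended to the endpoints by its limits. The energy identity for $\eps>0$ and lower semicontinuity give
\begin{equation}\label{en}
\mathcal F(u(t))+\int_{Q_t}\bigl(|\nabla\mu|^2+\hb(w)+\hb^*(\xi)+gw\bigr)\le\mathcal F(u_0).
\end{equation}
The quotient $w^h(t)=(u(t+h)-u(t))/h$ belongs to $V\cap L^\infty(\Omega)$, so it is an admissible test function. By semiconvexity, for a.e.\ $t$,
\[
\frac{\mathcal F(u(t+h))-\mathcal F(u(t))}h\ge\int_\Omega(\mu-g-\xi)w^h-\frac{Kh}2\|w^h\|_2^2.
\]
Integrate over $(0,\tau)$, with $\tau<T$. Use \eqref{en}, the identity $\int_\Omega\mu w=-\|\nabla\mu\|_2^2$, the bound $\liminf_{t\searrow0}\mathcal F(u(t))\ge\mathcal F(u_0)$, and Jensen's inequality $\int_{Q_\tau}\hb(w^h)\le\int_{Q_{\tau+h}}\hb(w)$. We obtain
\[
\limsup_{h\searrow0}\int_{Q_\tau}\bigl(\hb(w^h)+\hb^*(\xi)-\xi w^h\bigr)\le0.
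\]
The integrand is nonnegative, so Fatou's lemma gives $\hb(w)+\hb^*(\xi)=\xi w$ a.e. Thus $\xi\in\beta(w)$, and Theorem~\ref{T2} is proved. Together with Lemma~\ref{zlem}, it gives the existence statement of Theorem~\ref{T1}.

\subsection{Uniqueness and error estimate}
We use an integration by parts in time that is standard for doubly nonlinear equations (compare the uniqueness theorem in \cite{Sc}). Let $u$ be a solution as in Theorem~\ref{T1}. Let $u_\eps$ be the viscous solution or, if $\eps=0$, a second such solution. Denote differences by a tilde and write $\psi'(u_\eps)-\psi'(u)=p\,\tilde u$. Then $|p|\le C$ and $|\pt p|\le C(|w_\eps|+|w|)$. Testing by $\tilde w$ gives
\[
\|\nabla\tilde\mu\|_2^2+\eps\|\tilde w\|_2^2+\frac12\frac d{dt}\int_\Omega(\delta|\nabla\tilde u|^2+p\tilde u^2)\le C(\|w_\eps\|_2+\|w\|_2)\|\tilde u\|_V^2-\eps\int_\Omega w\tilde w.
\]
Green's formula and the trace inequality give $|\int_\Omega w\Delta\tilde\mu|\le C\|w\|_V\|\tilde w\|_2^{1/2}\|\nabla\tilde\mu\|_2^{1/2}$. The last term is therefore at most $\frac12(\|\nabla\tilde\mu\|_2^2+\eps\|\tilde w\|_2^2)+C\eps^{3/2}\|w\|_V^2$.

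Add a large multiple of $\frac d{dt}\|\tilde u\|_{V_0^*}^2\le C\|\tilde u\|_{V_0^*}\|\nabla\tilde\mu\|_2$. By \eqref{ehr}, the differentiated quantity becomes equivalent to $\|\tilde u\|_V^2$. Gronwall's lemma gives uniqueness and \eqref{rate}. \qed

\section{Proof of Theorem~\ref{T3}}\label{s4}

We build $\psi'$ one step of height $J$ at a time. At each stage the concentration lands simultaneously, on a whole ball, on the new step. This makes $\mu$ jump by $1$ at the centre. A much smaller pattern placed there responds by raising $\mu$ by $J$, and recreates the situation needed for the next landing. Since $\mu$ and $\psi'$ increase by the same amount, $g$ remains bounded.

\subsection{Preliminaries}
All functions are radial, and $B_\rho$ is the ball of radius $\rho$ about the origin. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Fix a smooth nondecreasing $f$ that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. We denote by $\N$ the inverse of $-\Delta$, either on $\R^3$ or with Dirichlet conditions on $\Omega$. The space $\dot H^1$ consists of the functions in $L^6(\R^3)$ with gradient in $L^2$, and $\dot H^{-1}$ is its dual.

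Let $\gamma$ be a maximal monotone graph with $0\in\gamma(0)$ and domain in $[-1,1]$. Let $g\in H^1(0,T;H)$ with $g(0)=0$. Consider
\begin{equation}\label{P}
\pt u=\Delta\mu,\qquad\lambda:=\mu+\Delta u-g\in\gamma(u),\qquad u(0)=0,
\end{equation}
with \eqref{e3}. The following facts about this convex gradient flow are classical; see \cite{Br} for the method.

There is a unique solution. The norms of $u$ in $H^1(0,T;V)\cap L^\infty(0,T;W_{\bf n})$ and of $\mu$ in $L^\infty(0,T;V_0)$ are bounded in terms of $\|g\|_{H^1(0,T;H)}$ alone. Hence $u$ converges uniformly when the graphs converge and the sources converge weakly. If $\mu^+\in V_0$ and $\mu^++\Delta u(s)-g(s)\in\gamma(u(s))$, then for a.e.\ $t>s$
\begin{equation}\label{slope}
\|\nabla\mu(t)\|_2^2+2\int_s^t\|\nabla\pt u\|_2^2\le\|\nabla\mu^+\|_2^2-2\int_s^t\!\int_\Omega\pt g\,\pt u.
\end{equation}
Where $\lambda$ is constant and $\Delta g$ is independent of time, $\pt u$ solves $(\pt+\Delta^2)\pt u=0$ and obeys the usual interior estimates.

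Finally, suppose we change $(u,\lambda)$ into $(u+\varphi,\lambda+\varphi')$, still lying on $\gamma$, with $\varphi$ compactly supported in $\Omega$. We obtain the solution with chemical potential $\mu-\N\pt\varphi$ and source
\begin{equation}\label{steer}
g+\Delta\varphi-\varphi'-\N\pt\varphi.
\end{equation}

\subsection{An amplifying profile}

\begin{lem}\label{L1}
There are $J>2$, radii $0<\rho<\rho'<1<R$, times $0<\tau_2<\tau_3<\tau_4$, and $\hat m\in1+L^\infty(0,\tau_4;\dot H^1)$ such that $\hat v=\int_0^t\Delta\hat m$ and $\hat\lambda=\hat m+\Delta\hat v$ have the following properties.
\begin{itemize}
\item[\rm(a)] $\hat v$ is uniformly Lipschitz in $y$ and vanishes for $\rho\le|y|\le\rho'$ and for $|y|\ge2R$. The distribution $\hat\lambda$ vanishes in $B_\rho$. It is a bounded function plus bounded multiples of the surface measures of $\partial B_\rho$ and $\partial B_{\rho'}$.
\item[\rm(b)] For $\rho'<|y|<R$, both $\hat v$ and $\hat\lambda$ are nonincreasing in $t$, and $-J\le\hat\lambda\le0$.
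\item[\rm(c)] For $R<|y|<2R$, both are nondecreasing in $t$. For $|y|>R$ we have $0\le\hat\lambda\le J$.
\item[\rm(d)] In $B_\rho$, $\pt\hat v>0$ for $t\ge\tau_2$, and $\hat v(t)<\hat v(\tau_3)$ for $t\le\tau_2$. At time $\tau_3$,
\[
\hat m(\rho/4)-\hat m(0)>1,\qquad\hat m(0)=J,\qquad\pt\hat m(0)>0.
\]
\end{itemize}
\end{lem}

\begin{proof}
We fix parameters in the order $\sigma,k,R,\eta,\vartheta,\Theta,\alpha$. The numbers $\eta,\vartheta,\alpha$ are small and the others are large. Constants never depend on $\eta,\vartheta,\Theta,\alpha$. Set
\[
s_*=(\vartheta/\Theta)^{1/\alpha}\le\vartheta,\qquad\rho'=\eta s_*,\qquad\rho=\eta\rho',\qquad s(t)=(4\sigma(2-t))^{1/4}.
\]
Define $\tau_2,\tau_3,\tau_4$ by $s=3s_*,2s_*,s_*$ respectively. Write $z=y/s(t)$ and $\omega(z)=\min\{|z|^{1/2},|z|^{-1}\}$.

\emph{Step 1: a self-similar part.} Let $F(y)=(|y|^{-\alpha}-1)/\alpha$. Then $\Delta F=-(1-\alpha)|y|^{-2-\alpha}$ and $1+\alpha F+y\cdot\nabla F=0$.

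Choose $q\ge0$ supported in $B_2$, positive on $\overline B_1$, smooth away from $0$, and equal to $1+|z|^{5/2}$ near $0$. Let $U=\N q$. The function $-z\cdot\nabla U$ is positive for $z\ne0$, and is a multiple of $1/|z|$ for $|z|\ge2$. Hence, for large $\sigma$, the function $\Delta q-\sigma z\cdot\nabla U$ is comparable to $\omega$. Put
\[
M=kU+(1-\chi)F-\frac\sigma{120}\bigl(1+\alpha kU(0)\bigr)\chi|z|^4.
\]
Since $\Delta^2|z|^4=120$, uniformly for $\alpha k\le1$ we have
\[
\mathcal LM:=\sigma(1+\alpha M+z\cdot\nabla M)+\Delta^2M=-k(\Delta q-\sigma z\cdot\nabla U)+O(\omega).
\]
For large $k$ we get $-C\omega\le\mathcal LM\le-c\,\omega$. Also $P:=-\Delta M$ is positive, with $P\ge c$ on $B_1$. Because $\dot s=-\sigma s^{-3}$, the function $\mathcal M=F(s)+s^{-\alpha}M(z)$ satisfies $(\pt+\Delta^2)\mathcal M=s^{-\alpha-4}\mathcal LM$.

We now make $\mathcal M$ constant in space on $B_{\rho'}$. With $\varkappa=\rho'/s\le\eta$, let
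\[
e=s^{-\alpha-2}P(z)\quad(|z|\le\varkappa),\qquad e=s^{-\alpha-2}\varkappa P(\varkappa)\chi(z)/|z|\quad(|z|>\varkappa),
\]
and define $D$ by $F+D=\mathcal M-\N e$. Then $\Delta(F+D)=0$ in $B_{\rho'}$. For small $\eta$ we have $\Delta(F+D)\le0$ outside, since $|z|P(z)$ increases near $0$. Direct differentiation gives
\[
|\pt^j\N e|\le\frac{Cs^{-\alpha-4j}\varkappa}{1+|z|}\quad(j=0,1,2),\qquad|\Delta e|\le\frac{Cs^{-\alpha-4}\varkappa}{1+|z|}\quad(|z|>\varkappa).
\]
As $\varkappa/(1+|z|)\le\eta^{1/2}\omega$ for $|z|\ge\varkappa$, we still have
\begin{equation}\label{core}
-Cs^{-\alpha-4}\omega\le(\pt+\Delta^2)(F+D)\le-c\,s^{-\alpha-4}\omega\qquad(|y|>\rho').
\end{equation}
For $|y|\ge2s(0)$, $D$ is a multiple of $1/|y|$ with bounded coefficient.

\emph{Step 2: the outer part.} Let $w_1$ be the multiple of $(|y|-1)^2(2-|y|)^21_{\{1<|y|<2\}}$ with $\N w_1(0)=1$. Inside the annulus, $\Delta w_1$ is positive near both boundary spheres. So there are $\nu>0$ and $\zeta\in C_c^\infty(B_2)$ with $\zeta=-\nu$ near $\overline B_1$ and $\zeta+\Delta w_1\ge\nu$ in the annulus. Put
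\[
m_1(y,t)=(1-\N w_1+R^{-4}t\zeta)(y/R),\qquad p=\nu R^{-4}.
\]
Then $m_1=-pt$ in $B_R$. For large $R$ we have $\Delta m_1\ge0$ and $(\pt+\Delta^2)m_1\ge p/2$ on $\{R<|y|<2R\}$.

Let $\tilde F=\N(-\chi(\cdot/R)\Delta F)$, which differs from $F$ on $B_{R/2}$ by a bounded constant. Let $\chi_1=\chi(2\,\cdot/R)$.

\emph{Step 3: the inner ball.} The value of $m_1+\vartheta f(t)(\tilde F+D)$ on $B_{\rho'}$ is a function $A(t)$. It satisfies $A(0)=0$, $\dot A(0)=-p$, and
\[
|\dot A|\le p+C\vartheta s^{-\alpha-4},\qquad|\ddot A|\le C\vartheta s^{-\alpha-8},\qquad\dot A+p\ge c\vartheta s^{-\alpha-4}\quad(t\ge1).
\]
Let $w_2(t)\in H^1_0(B_\rho)$, extended by zero, solve $\N\pt w_2-\Delta w_2=\dot A$ in $B_\rho$ with $w_2(0)=0$. Put $m_2=-\N w_2$.

To estimate $m_2$, rescale to $\rho=1$. Let $\mathcal A$ be the positive self-adjoint operator of the Dirichlet form on $H_0^1(B_1)$ with respect to the $\dot H^{-1}$ product. The function $\pi=(1-|y|^2)/6$ lies in its domain, and $w_2$ is the time convolution of $\dot A$ with $\mathcal A{\rm e}^{-t\mathcal A}\pi$. This kernel is bounded by $C{\rm e}^{-ct}$ in $\dot H^{-1}$ and by $Ct^{-1/2}{\rm e}^{-ct}$ in $H^1_0$. Scaling back,
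\begin{equation}\label{pock}
|m_2|\le C\rho^4\sup_{[0,t]}|\dot A|\,\min\Bigl\{1,\frac\rho{|y|}\Bigr\},\qquad
|\pt m_2|\le C\Bigl(p+\rho^4\sup_{[0,t]}|\ddot A|\Bigr)\min\Bigl\{1,\frac\rho{|y|}\Bigr\},
\end{equation}
where the second bound holds if $|y|\ge\rho$ or $t\ge1$. In particular, for $|y|\ge\rho'$,
\begin{equation}\label{pock2}
|m_2|\le C\eta\vartheta/|y|,\qquad|\pt m_2|\le C\eta(p+\vartheta s^{-\alpha-4}\omega).
\end{equation}

\emph{Step 4: verification.} Define
\[
\hat m=m_1+m_2+f(t)\bigl[\vartheta\tilde F+\vartheta\chi_1D-(1-\chi_1)m_2\bigr].
\]
Note that $\pt\hat\lambda=(\pt+\Delta^2)\hat m$. Property (a) holds by construction.

For $\rho'<|y|<R$ we have $\Delta\hat m\le0$. This is clear except where $\nabla\chi_1\ne0$. There $\Delta F\le-cR^{-5/2}$, while the remaining terms in the bracket contribute $O(\vartheta R^{-3})$, with a constant independent of $R$ once $\eta$ is small. This fixes $R$. Next,
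\begin{align*}
\pt\hat\lambda&=-p+O(\eta p+\vartheta)&&(t\le1),\\
\pt\hat\lambda&=-p+\chi_1\bigl[\pt m_2+\vartheta(\pt+\Delta^2)(F+D)\bigr]+O(\vartheta)&&(t\ge1).
\end{align*}
By \eqref{core} and \eqref{pock2}, for small $\eta$ and $\vartheta$,
\[
-C(p+\vartheta s^{-\alpha-4}\omega)\le\pt\hat\lambda\le0.
\]
Here $\hat\lambda(0)=0$ and $\int_0^\infty\omega(x)\,dx/x<\infty$. Integration in time gives $-C\Theta\le\hat\lambda\le0$.

For $|y|>R$, the difference $\hat m-m_1$ is harmonic and $O(\vartheta)$, and its time derivative is $O(\eta p+\vartheta)$. Also $0\le m_1(\cdot,0)\le1$, and $m_1\ge c$ for $|y|\ge2R$. This gives the monotonicity in (c), and $0\le\hat\lambda\le C$.

In $B_\rho$ we have $\hat m=A+m_2=-\Delta\hat v$. For $t\ge\tau_2$, \eqref{pock} gives
\[
-\Delta w_2=\pt\hat m\ge c\,\Theta s_*^{-4}.
\]
Hence $\pt\hat v=w_2\ge c\,\Theta s_*^{-4}(\rho^2-|y|^2)$, and $\hat m(\rho/4)-\hat m(0)\ge c\,\eta^8\Theta>1$ for large $\Theta$. For $t\le\tau_2$ we have $A(t)\le A(\tau_3)-c\,\Theta$, while always $|m_2|\le C\eta^8\Theta$. The maximum principle gives $\hat v(t)<\hat v(\tau_3)$.

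Finally,
\[
J:=\hat m(0,\tau_3)\ge\vartheta F(2s_*)-C\Theta=\frac{2^{-\alpha}\Theta-\vartheta}\alpha-C\Theta.
\]
For small $\alpha$ this exceeds $2$ and the bounds just found for $|\hat\lambda|$.
\end{proof}

\subsection{The model problem}
We now reproduce this profile with a single graph. For $L>0$, let $\G$ equal $0$ on $(-\infty,0)$, $[0,J]$ at $0$, $J$ on $(0,L)$, and $[J,\infty)$ at $L$. Parametrize $\G$ as $(\Phi,\Psi)$, where $\Phi,\Psi$ are smooth and nondecreasing on $\R$, flat at the corners, and vanish at $0$. Given $S\in C_c^\infty(B_{3R})$, set $\phi=\Phi(S)$ and $\ell=\Psi(S)$. On $\R^3\times(0,\tau_4)$ consider
\begin{equation}\label{model}
\pt v=\Delta m,\qquad m+\Delta v+\ell\in\G(\phi+v),\qquad v(0)=0,
\end{equation}
with $v\in L^\infty(0,\tau_4;H^1)$ and $m-1\in L^\infty(0,\tau_4;\dot H^1)$. Its unique solution is the gradient flow in $\dot H^{-1}$ of
\[
\mathcal E(v)=\int_{\R^3}\Bigl(\frac12|\nabla v|^2+j(y,v)-v\Bigr),\qquad j(y,v)=\int_0^v\bigl(\G(\phi(y)+r)-\ell(y)\bigr)\,dr\ge0.
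\]
Note that $j(y,v)-v\ge|v|$ outside $B_{3R}$.

\begin{lem}\label{L2}
There are $L>4\rho^2$, a function $S$ with $\phi=L/2$ on $\overline B_\rho$, and $\tau_3'\in(\tau_2,\tau_4)$ such that:
\begin{itemize}
\item $|v|<L/4$ on $\overline B_\rho\times[0,\tau_4]$;
\item on $\overline B_{\rho/2}$, $\pt v>0$ for $\tau_2\le t\le\tau_3'$, and $v(t)<v(\tau_3')$ for $t\le\tau_2$;
\item $m(\rho/4,\tau_3')-m(0,\tau_3')>1$ and $m(0,\tau_3')=J$.
\end{itemize}
\end{lem}

\begin{proof}
The function $m^+=1-\chi(\cdot/6R)$ satisfies $m^++\ell\in\G(\phi)$. The analogue of \eqref{slope} therefore bounds $m-1$ in $L^\infty(0,\tau_4;\dot H^1)$ and $v$ in $H^1(0,\tau_4;H^1)$, independently of $L$ and $S$. From $\mathcal E(v)\le0$ we get $\int_{B_{3R}}j(y,v)\le C$. Kato's inequality gives $-\Delta|v|\le|m|$, so $|v|\le C$ on $\overline B_\rho$. Choose $L/4$ larger than this constant, than $\sup|\hat v|$, and than $\rho^2$.

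Let $Z=\{\rho'<|y|<2R\}$ and $\Sigma=\{\rho\le|y|\le\rho'\}$. Let $\sigma_n(y)$ be $J$ times the fractional part of $n|y|$. On $Z$ define
\[
\lambda_n=J\,1_{\{\hat\lambda>\sigma_n\}},\quad\ell_n=0\quad(|y|>R),\qquad\quad\lambda_n=-J\,1_{\{\hat\lambda<-\sigma_n\}},\quad\ell_n=J\quad(|y|<R).
\]
Let $-\phi_n(y)$ be the value of $\hat v(y,\cdot)$ at the infimum of the times when $\lambda_n\ne0$, or at $\tau_4$ if there are none. By (b) and (c),
\begin{equation}\label{lam}
\ell_n\in\G(\phi_n),\qquad\ell_n+\lambda_n\in\G(\phi_n+\hat v),\qquad\lambda_n(t)\rightharpoonup\hat\lambda(t)\quad\text{in }L^2(Z).
\end{equation}
For large $n$, choose a smooth $S_n$ such that $(\phi,\ell)=(\Phi(S_n),\Psi(S_n))$ has these properties:
\begin{itemize}
\item it equals $(L/2,J)$ on $\overline B_\rho$, and $(0,0)$ for $|y|\ge2R$;
\item it equals $(L,J+n)$ for $\rho+1/n\le|y|\le\rho'-1/n$;
\item on $Z$ it is within $1/n$ of $(\phi_n,\ell_n)$ in $L^2$, with $|\phi|\le L/4$.
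\end{itemize}
Let $(v_n,m_n)$ be the corresponding solution. On the middle part of $\Sigma$ we have $j\ge n|v|$. Hence $v_n\to0$ in $L^1(\Sigma)$ and, by the $H^1$ bound, in $L^2(\partial\Sigma)$, uniformly in time.

We estimate $j(y,\hat v)-j(y,v_n)$. It vanishes in $B_\rho$, is nonpositive on $\Sigma$, and is at most $\hat\lambda(\hat v-v_n)$ for $|y|>2R$. On $Z$ we have $j(y,v)\ge J(\phi+v)_+-J\phi_+-\ell v$, with equality at $v=\hat v$. By \eqref{lam}, the difference on $Z$ is at most $\lambda_n(\hat v-v_n)$ plus an error that tends to zero in $L^1(Z)$.

Test \eqref{model} and $\hat m+\Delta\hat v=\hat\lambda$ by $\hat v-v_n$ and subtract. This yields
\[
\frac12\frac d{dt}\|v_n-\hat v\|_{\dot H^{-1}}^2\le\int_Z(\lambda_n-\hat\lambda)(\hat v-v_n)+C\int_\Sigma|v_n|+C\int_{\partial\Sigma}|v_n|+o(1).
\]
The right side is bounded, and tends to zero for each $t$ by \eqref{lam} and Rellich's theorem. So $v_n\to\hat v$ in $C([0,\tau_4];\dot H^{-1})$.

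In $B_\rho$, both functions solve $\pt v+\Delta^2v=0$ with zero initial value. The convergence therefore holds with all derivatives on $\overline B_{\rho/2}\times[0,\tau_4]$, and there $m_n=-\Delta v_n$. The claims follow from (d) for large $n$, with a suitable $\tau_3'$ close to $\tau_3$.
\end{proof}

From now on $J$, $L$ and $S$ are fixed.

\subsection{The inductive step}
A \emph{configuration} consists of data $(\gamma,g)$ for \eqref{P}, with $g$ bounded, of numbers $\kappa$, $l_0<1$, $\varrho\le1/2$, and of times $0<t_0<t_1<t_2<t_3<T$. On $(-1,l_0)$, $\gamma$ is a smooth function that tends to $-\infty$ at $-1$ and is constant near $l_0$. It equals $\kappa$ on $(l_0,1)$ and $[\kappa,\infty)$ at $1$. The solution is required to satisfy:
\begin{itemize}
\item[(C1)] $l_0<u<1-\varrho^2$ on $\overline B_\varrho\times[t_0,t_3]$, and $g$ is independent of time on $\Omega\times[t_1,T]$;
\item[(C2)] on $\overline B_\varrho$, $\pt u>0$ for $t_2\le t\le t_3$, and $u(t)<u(t_3)$ for $t_0\le t\le t_2$;
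\item[(C3)] $\mu(\varrho/2,t_3)-\mu(0,t_3)>1$ and $|\mu(0,t_3)-\kappa|<1$;
\item[(C4)] $t_1-t_0\ge\varrho^{5/2}/C_0$, and on $B_\varrho$ we have $1-u(t_3)\le C_0\varrho^2$, $|\Delta u(t_3)|\le C_0$, and $|g(t)|\le C_0$ for $t\ge t_0$.
\end{itemize}

\begin{prop}\label{step}
Let $C_0$ be large enough, depending only on the model problem. For every configuration and all sufficiently small $r>0$, there is a new configuration with the same $C_0$ and with
\[
\kappa'=\kappa+J,\qquad l_0'=1-Lr^2,\qquad\varrho'=\rho r/2,\qquad\gamma'=\gamma\ \text{ on }(-1,l_0-r).
\]
Moreover, for a constant $C$ depending only on $C_0$ and the model problem,
\begin{equation}\label{cost}
\|\pt(g'-g)\|_{L^2(Q)}\le C\varrho^{1/4},\qquad\|g'\|_{L^\infty(Q)}\le\max\{\|g\|_{L^\infty(Q)},C\}+C\varrho.
\end{equation}
\end{prop}

\begin{proof}
Throughout, $o(1)$ refers to $r\to0$ with the configuration fixed.

\emph{Step 1: the new graph.} Put $l=1-Lr^2$. Obtain $\gamma'$ by smoothing the jump of $\gamma$ within $(l_0-r,l_0+r)$, and by setting
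\[
\gamma'(u)=\kappa+\G\bigl((u-l)/r^2\bigr)\qquad(u>l_0+r).
\]
The solution $(u_r,\mu_r)$ for $(\gamma',g)$ satisfies $u_r\to u$ uniformly. By (C1) and interior estimates, $\pt u_r$ and $\mu_r$ converge with all derivatives near $\overline B_\varrho\times[t_2,t_3]$. So (C1)--(C3) persist, and (C4) persists with $2C_0$. By (C3), we can fix $\varrho_1\in(0,\varrho/2)$ with $\mu(\varrho_1,t_3)-\mu(0,t_3)=1$.

\emph{Step 2: a simultaneous landing.} On $[0,t_3]$ define
\[
u^\flat=u_r+f\Bigl(\frac{t-t_0}{t_1-t_0}\Bigr)\varphi,\qquad\varphi=\chi(x/\varrho)\bigl(l-(|x|-\varrho_1)_+^2-u_r(x,t_3)\bigr)\ge0.
\]
By (C2), $l_0+r<u^\flat\le l$ in $B_\varrho\times[t_0,t_3]$, so we keep $\lambda=\kappa$ there. At time $t_3$ we have $u^\flat=l-(|x|-\varrho_1)_+^2$ in $B_{\varrho/2}$.

By (C4), $|\varphi|\le C\varrho^2$ and $|\Delta\varphi|\le C$. Thus $|\N\varphi|\le C\varrho^4$ and $\|\N\varphi\|_2\le C\varrho^5$. The change of source \eqref{steer} is bounded by $C$ in $B_\varrho$ and by $C\varrho^{3/2}$ elsewhere. Its time derivative has squared $L^2(Q)$ norm at most
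\[
\frac{C\varrho^3}{t_1-t_0}+\frac{C\varrho^{10}}{(t_1-t_0)^3}\le C\varrho^{1/2}.
\]
For $t\ge t_1$ the new source is independent of time. On $B_{\varrho_1}$ it equals $\mu_r(\cdot,t_3)-\kappa$, which is bounded by $3$ in absolute value. This prevents the sources from accumulating from one stage to the next.

\emph{Step 3: insertion of the pattern.} Let $h=r^{5/2}$, $\chi_r=\chi(\cdot/6Rr)$ and $f_i(t)=f((t-t_3)/h+i)$. In $B_{6Rr}\times[t_3-3h,t_3]$, replace $(u^\flat,\kappa)$ by
\[
u=l+(1-f_3\chi_r)(u^\flat-l)+r^2\Phi\bigl(f_2S(x/r)\bigr),\qquad\lambda=\kappa+\Psi\bigl(f_2S(x/r)\bigr).
\]
This pair lies on $\gamma'$, because $f_3\chi_r=1$ wherever $f_2S(x/r)\ne0$.

In this region $u^\flat-l=-\int_t^{t_3}\pt u_r$ is smooth and $O(h)=o(r^2)$. The further change of source is therefore bounded in $B_{6Rr}$ by a constant depending only on the model problem, and is $o(1)$ elsewhere. Its time derivative has squared $L^2(Q)$ norm $O(r^3/h+r^{10}/h^3)=o(1)$.

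Let $g'$ be the resulting source, extended constantly in time after $t_3$. Then \eqref{cost} holds. From now on $(u,\mu)$ denotes the solution for $(\gamma',g')$.

Write $u_*=u(t_3)$, and let $\mu_*=\mu_r(t_3)+\N(\chi_r\pt u_r(t_3))$ be the chemical potential just before $t_3$. Since $\Delta\mu_*=(1-\chi_r)\pt u_r(t_3)$ in $B_\varrho$, the function $\mu_*$ is nondecreasing in $|x|$ there and constant on $B_{3Rr}$. On $\overline B_\varrho$ it converges to the original $\mu(\cdot,t_3)$ in $C^1$, and smoothly away from the origin.

\emph{Step 4: an estimate after the landing.} In this step constants may depend on the configuration. Let $t_3<t\le t_3+\tau_4r^4$ and $v=u-u_*$.

The a priori bounds give $\|v\|_V\le Cr^2$, and $u>l_0+r$ in $B_\varrho$. By radial symmetry, $|v|\le Cr^2$ for $|x|\ge\varrho_1$. Consequently, with $\varrho_r=\varrho_1+C_1r$ and $C_1$ large,
\begin{equation}\label{free}
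u<l,\qquad\mu-\mu_*=-\Delta v\qquad\text{for }\varrho_r\le|x|\le\varrho/2.
\end{equation}
On fixed compact subshells of $\{\varrho_1<|x|<\varrho/2\}$, $\Delta g'$ is independent of time after $t_1$. There $\pt u$ is bounded with all its derivatives.

Define $\mu^+=\mu_*$ outside $B_{\varrho_1}$, and $\mu^+=\chi_r\mu_*+(1-\chi_r)\mu_*(\varrho_1)$ inside. Then $0\le\mu^+-\mu_*\le J$. Where this difference is nonzero, $u_*=l$ and $\lambda=\kappa$ just before $t_3$. So $\mu^+$ is admissible in \eqref{slope} at $s=t_3$. Also $\int_{B_{\varrho_1}}|\nabla\mu^+|^2\le Cr$.

Fix $\varrho_2\in(\varrho_1,\varrho/2)$ and $\zeta\in C_c^\infty(B_{\varrho/2})$ equal to $1$ on $B_{\varrho_2}$. The function $u_*+\Delta(\zeta\int_{t_3}^t\mu)$ solves the same equations, with chemical potential $\zeta\mu$. Its source has a bounded time derivative, supported in the shell where $\zeta$ varies. Apply \eqref{slope} to it, with $\zeta\mu^+$. The contributions of that shell cancel up to $O(r^4)$, and we obtain
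\begin{equation}\label{loc}
\int_{B_{\varrho_2}}|\nabla\mu(t)|^2+2Y^2\le\int_{B_{\varrho_2}}|\nabla\mu^+|^2+Cr^4,\qquad Y^2:=\int_{t_3}^t\int_{B_{\varrho_2}}|\nabla\pt u|^2.
\end{equation}

Let $E=\{\varrho_r<|x|<\varrho_2\}$, $d=\mu(t)-\mu_*$ and $X=\|\nabla d\|_{L^2(E)}$. We have $\|\nabla v\|_{L^2(E)}\le Cr^2Y$. By \eqref{free}, the average of $d$ against a radial bump of width $r$ is at most $Cr^{-3/2}r^2Y$. The oscillation of $d$ over that width is at most $Cr^{1/2}X$. Hence
\[
\|d\|_{L^\infty(E)}\le Cr^{1/2}(X+Y).
\]
Integration by parts gives $|\int_E\nabla\mu_*\cdot\nabla d|\le C\|d\|_{L^\infty(E)}$. Expanding $\int_E|\nabla(\mu_*+d)|^2$ in \eqref{loc}, we find
\[
\int_{B_{\varrho_r}}|\nabla\mu(t)|^2+X^2+2Y^2\le Cr+Cr^{1/2}(X+Y).
\]
Therefore
\begin{equation}\label{zoom}
\int_{B_{\varrho_r}}|\nabla\mu(t)|^2+Y^2\le Cr,\qquad\mu(\varrho_r,t)-\mu_*(0)=1+o(1).
\end{equation}

\emph{Step 5: rescaling.} Put
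\[
v^r(y,\tau)=r^{-2}v(ry,t_3+r^4\tau),\qquad m^r(y,\tau)=\mu(ry,t_3+r^4\tau)-\mu_*(0).
\]
For $|y|<\varrho_1/r$ these functions solve \eqref{model}, except that $\mu_*(ry)-\mu_*(0)$ is subtracted in the inclusion. This term vanishes on $B_{3R}$ and tends to zero locally uniformly.

By \eqref{zoom}, on the ball $B_{\varrho_r/r}$ the gradient $\nabla m^r$ is bounded in $L^\infty_\tau L^2_y$, and $\nabla\partial_\tau v^r$ is bounded in $L^2_\tau L^2_y$. The boundary value of $m^r$ tends to $1$. Since $v^r=\Delta\int_0^\tau m^r$, interpolation bounds $v^r$ in $L^\infty_\tau H^1_{\rm loc}$. The inclusion then bounds it in $L^\infty_\tau H^2_{\rm loc}$.

Every limit point thus solves \eqref{model} in the stated class. By uniqueness, $v^r$ converges locally uniformly to the solution of Lemma~\ref{L2}. In particular $|v^r|<L/4$ on $\overline B_\rho$. The equation is linear there, so $(v^r,m^r)$ converges with all derivatives on $\overline B_{\rho/2}\times[0,\tau_4]$.

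Set
\[
t_0'=t_3-h,\qquad t_1'=t_3,\qquad t_2'=t_3+\tau_2r^4,\qquad t_3'=t_3+\tau_3'r^4.
\]
On $B_{\rho r}\times[t_0',t_1']$ we have $u=l+Lr^2/2$. Lemma~\ref{L2} gives (C1), (C2) and the first part of (C3). The second part follows from $\mu(0,t_3')-\kappa'=\mu_*(0)-\kappa+o(1)$.

Finally, on $B_{\varrho'}$ we have $1-u\le Lr^2$ and $\Delta u(t_3')=-m(x/r,\tau_3')+o(1)$. By Steps 2 and 3, $|g'(t)|$ is bounded there for $t\ge t_0'$ by a constant depending only on the model problem. This gives (C4).
\end{proof}

\subsection{Passage to the limit}
To start, let $\gamma$ be smooth and nondecreasing on $(-1,1)$, zero on $[-3/4,1)$, divergent at $-1$, and equal to $[0,\infty)$ at $1$. Take $\kappa=0$, $l_0=-1/2$, $\varrho=1/2$ and $t_i=(i+1)t_0$. Let $g=f(t/t_0)\bar g$, where $\bar g\in C_c^\infty(\Omega)$ equals $32|x|^2$ on $B_{3/4}$.

For small $t_0$ the equation is linear up to time $t_3$, and $u=O(t_0)$ with all space derivatives. On $[t_0,t_3]$, $\mu$ is thus close to $\bar g$ and $\pt u$ is close to $\Delta\bar g$. This is a configuration for a large enough $C_0$, which we now fix.

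Iterate Proposition~\ref{step} with rapidly decreasing $r_n$. We get configurations $(\gamma_n,g_n)$ with $\varrho_{n+1}\le\varrho_n/2$, $\kappa_n=nJ$ and $l_{0,n}\to1$. By \eqref{cost}, $g_n$ is bounded in $H^1(0,T;H)\cap L^\infty(Q)$, and $g_n(0)=0$. A subsequence converges weakly to some $g$ in that class.

On each compact subset of $(-1,1)$, the graphs $\gamma_n$ eventually coincide with a fixed smooth nondecreasing function $\gamma_\infty$. It vanishes at $0$ and tends to $\pm\infty$ at $\pm1$. Set $\psi(r)=\int_0^r\gamma_\infty$.

The solutions $u_n$ converge uniformly to the solution $u$ for $(\psi',g)$. By (C1), $\max u_n>l_{0,n}$, so $\max_{\overline Q}u=1$.

For these data, \eqref{est1} and $\beta=0$ bound $u_\eps$ in $H^1(0,T;V)\cap L^\infty(0,T;W_{\bf n})$. By compactness and uniqueness, $u_\eps\to u$ uniformly. This completes the proof of Theorem~\ref{T3}. \qed

\end{document}
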